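# A direct proof of Volkov's seven-term identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $uv=q^2vu$ and $s(x)=\prod_{k\ge0}(1-q^{2k+1}x)$. We prove Volkov's identity $s(v)s(u^{-1})s(u)s(v)=s(u^{-1})s(v)s(u)$ directly from $s(x)=(1-qx)s(q^2x)$. Both sides solve one linear equation, whose solutions are determined by their constant terms. The proof uses no multiplication rule, pentagon identity or summation formula.

## 1. The theorem and its known proofs

Let $K=\mathbb C$ with $0<|q|<1$, or let $K=\mathbb Q((q))$ with the $q$-adic absolute value. The product $s(x)$ is an everywhere convergent power series with $s(0)=1$, and

$$s(x)=(1-qx)\,s(q^2x).\tag{1}$$

Since both $s(u)$ and $s(u^{-1})$ occur in the identity, we specify a ring containing them. Let $\mathcal O$ be the commutative ring of two-sided Laurent series $\sum a_ku^k$ over $K$ with $\sum|a_k|r^k<\infty$ for all $r>0$. Let $\mathcal A$ be the ring of formal series $\sum_{n\ge0}v^nf_n(u)$, with $f_n\in\mathcal O$, multiplied by the rule

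$$f(u)\,v=v\,f(q^2u).$$

It contains $s(u)$, $s(u^{-1})$ and $s(v)$. Section 3 shows that the identity does not depend on this choice of completion.

**Theorem 1** (Volkov [V1]). *In $\mathcal A$,*

$$s(v)\,s(u^{-1})\,s(u)\,s(v)=s(u^{-1})\,s(v)\,s(u).\tag{2}$$

### Previous proofs

With its prerequisites, the proof in [V1] has four stages.

1. Schützenberger's rule $s(u)s(v)=s(u+v)$ [S]. This is usually proved from the $q$-binomial theorem and Euler's expansion of $s$; see [Ko, §§2–3] and [V4, §1]. Another argument [V3, §7] uses the fact that a series commuting with $u+v$ is a function of $u+v$.
2. The reversed rule $s(v)s(u)=s(u+v-qvu)$ of Faddeev and Volkov [FV].
3. The pentagon identity $s(v)s(u)=s(u)s(-qvu)s(v)$ of Faddeev and Kashaev [FK].
4. Three applications of the pentagon identity.

This route can be trimmed. The pentagon follows from stage 1 and one conjugation, as in [Ko, §3]. In stage 4, one pentagon suffices if one also uses the quasi-periodicity of $s(u)s(u^{-1})$.

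For the noncompact analogue of (2), Volkov [V3, §§6, 8] gives derivations from the pentagon and from an integral form of the $q$-binomial theorem. Every proof known to me first establishes a binomial theorem, a multiplication rule or the pentagon, and then converts it into (2).

### What is new

The proof below needs no such preliminary theorem. Its new observation is that the two sides of (2) are overlapping segments of a single chain of elementary commutations starting at $u$. Because the chain starts at a monomial, a comparison of lowest terms finishes the proof. No factor $s(\cdot)$ is inverted, and the only Taylor coefficient used is $s(0)=1$.

Proving a dilogarithm identity through its action by conjugation is a familiar idea [FK, §3], [KN]. Commutation rules of the type (a)–(c) below are standard. The last two arrows of the chain are those used for Schützenberger's rule in [V3, §7].

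## 2. Proof of Theorem 1

Put $z=-qvu$ and $w=u+z+v$. Then $f(u)z=zf(q^2u)$ and $-qu^{-1}z=v$. By (1),

$$
\begin{aligned}
s(v)\,u&=(1-qv)\,s(q^2v)\,u=(1-qv)\,u\,s(v)=(u+z)\,s(v), &&\text{(a)}\\
s(u^{-1})\,z&=(1-qu^{-1})\,s(q^2u^{-1})\,z=(1-qu^{-1})\,z\,s(u^{-1})=(z+v)\,s(u^{-1}), &&\text{(b)}\\
s(u)\,(z+v)&=s(u)\,v\,(1-qu)=v\,s(q^2u)\,(1-qu)=v\,s(u). &&\text{(c)}
\end{aligned}
$$

Write $x\xrightarrow{g}y$ to mean $gx=yg$. Since $s(u^{\pm1})$ commutes with $u$ and $s(v)$ commutes with $v$, these rules give

$$
u\xrightarrow{\ s(u)\ }u\xrightarrow{\ s(v)\ }u+z\xrightarrow{\ s(u^{-1})\ }w\xrightarrow{\ s(u)\ }u+v\xrightarrow{\ s(v)\ }w .
$$

Let $L$ and $R$ be the left and right sides of (2). The first three arrows give $Ru=wR$. The last four give $Lu=wL$, since $s(u)$ and $s(u^{-1})$ commute. So $D=L-R$ satisfies

$$Du-uD=v(1-qu)D.$$

Suppose $D\neq0$, and let $v^nf(u)$ be its lowest nonzero term. Comparing coefficients of $v^n$ gives $(1-q^{2n})\,uf(u)=0$, so $n=0$. But $L$ and $R$ have the same coefficient of $v^0$, namely $s(u^{-1})s(u)$. Hence $D=0$. ∎

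The proof of the main theorem is now complete. The remaining sections are supplements.

## 3. Other completions

The paper [V1] does not fix an ambient ring. A truncated version of the same chain works in every ring. Put

$$p_n(x)=\prod_{k=0}^{n-1}(1-q^{2k+1}x).$$

**Proposition 2.** *In any ring, let $q$ be a central unit, let $u$ be a unit, and let $uv=q^2vu$. Then for all $m,n\ge0$,*

$$p_m(v)\,p_n(u^{-1})\,p_m(u)\,p_n(v)=p_n(u^{-1})\,p_{m+n}(v)\,p_m(u).\tag{3}$$

*Consequently, (2) holds in every Hausdorff topological ring in which the products $s(u)$, $s(u^{-1})$ and $s(v)$ converge.*

Up to a monomial factor, (3) is the Weyl-pair case of the polynomial Yang–Baxter relation in [V2], with parameters $(\lambda,\mu,\nu)=(m,0,-n)$. Formula (4) below is also known; see [Ki, Lemma 10] and [Ko, §3]. We prove both.

*Proof.* Keep $z$ and $w$ as before, and put $t=q^{2n}$. In place of (1) we have $p_n(x)(1-qtx)=(1-qx)\,p_n(q^2x)$. Therefore

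$$
\begin{aligned}
p_n(v)\,(u+tz)&=(1-qv)\,p_n(q^2v)\,u=(u+z)\,p_n(v),\\
p_n(u^{-1})\,(z+tv)&=(1-qu^{-1})\,p_n(q^2u^{-1})\,z=(z+v)\,p_n(u^{-1}),\\
p_n(u)\,(z+v)&=v\,p_n(q^2u)\,(1-qu)=(tz+v)\,p_n(u).
\end{aligned}
$$

These give the chain

$$u+tz+tv\xrightarrow{\ p_n(v)\ }u+z+tv\xrightarrow{\ p_n(u^{-1})\ }w\xrightarrow{\ p_n(u)\ }u+tz+v.$$

Since $(1-qtv)(1-qtu)=1-qt(u+tz+v)$, the last arrow gives

$$p_{n+1}(v)\,p_{n+1}(u)=p_n(v)\,p_n(u)\,(1-q^{2n+1}w).$$

By induction,

$$p_m(v)\,p_m(u)=p_m(w)\qquad(m\ge0).\tag{4}$$

For the pair $(u,tv)$, this reads $p_m(tv)\,p_m(u)=p_m(u+tz+tv)$. The first two arrows give

$$p_m(w)\cdot p_n(u^{-1})\,p_n(v)=p_n(u^{-1})\,p_n(v)\cdot p_m(u+tz+tv).$$

Substitute the two instances of (4), and use $p_n(v)\,p_m(tv)=p_{m+n}(v)$. This gives (3). Letting $m=n\to\infty$ gives (2). ∎

## 4. The lattice relations

For completeness we recover the braid and lattice Virasoro relations that [V1] draws from (2). The calculations in this section are essentially Volkov's.

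Call $(u,v)$ a Weyl pair if $uv=q^2vu$. If both elements are invertible, then $(v,u^{-1})$, $(u^{-1},v^{-1})$ and $(v^{-1},u)$ are Weyl pairs too. Write

$$a=s(u),\quad \bar a=s(u^{-1}),\quad A=a\bar a=\bar aa,$$

and define $b,\bar b,B$ in the same way from $v$. Theorem 1, applied to each of the four pairs in its own ring $\mathcal A$, gives

$$bAb=\bar aba,\qquad \bar aB\bar a=\bar b\bar ab,\qquad \bar bA\bar b=a\bar b\bar a,\qquad aBa=ba\bar b.\tag{5}$$

Following [V1], consider the abstract group with generators $s_n^\pm$ for $1\le n\le N$. Generators commute unless their indices differ by exactly one, and (5) holds for $(a,\bar a,b,\bar b)=(s_n^+,s_n^-,s_{n+1}^+,s_{n+1}^-)$.

**Braid relations.** The elements $s_n^+s_n^-$ commute when their indices differ by more than one. For neighbours, (5) gives

$$ABA=\bar a(aBa)\bar a=\bar ab(a\bar b\bar a)=(\bar aB\bar a)a\bar b=\bar b(\bar aba)\bar b=BAB.$$

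**Lattice Virasoro relations.** The elements $\varsigma_n=s_n^-s_{n+1}^+$ commute when their indices differ by more than two. Use the letters $a,b,c,d$ for the sites $n-1,n,n+1,n+2$, with bars and capitals as above. Then $\varsigma_{n-1}=\bar ab$, $\varsigma_n=\bar bc$ and $\varsigma_{n+1}=\bar cd$, so

$$
\begin{aligned}
\varsigma_{n+1}\varsigma_{n-1}\varsigma_n\varsigma_{n+1}
&=\bar a\bar cB(dCd)=\bar a(\bar cB\bar c)dc=\bar ab\bar c\bar bdc=\varsigma_{n-1}\varsigma_{n+1}\varsigma_n,\\
\varsigma_{n-1}\varsigma_n\varsigma_{n+1}\varsigma_{n-1}
&=(\bar aB\bar a)Cbd=\bar b\bar a(bCb)d=\bar b\bar acb\bar cd=\varsigma_n\varsigma_{n-1}\varsigma_{n+1}.
\end{aligned}
$$
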